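\documentclass[runningheads,envcountsame]{llncs}

\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[noend]{algpseudocode}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lang}{\mathcal{L}}
\newcommand{\hyp}{\mathcal{H}}
\newcommand{\codes}{\mathcal{C}}
\newcommand{\row}{\mathsf{row}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eword}{\varepsilon}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\LStar}{\ensuremath{\mathtt{L}^{\!\star}}}

\begin{document}

\title{A Dichotomy for Learning Automata\\ with Side-Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Dichotomy for Learning Automata with Side-Effects}
\institute{}
\maketitle

\begin{abstract}
Categorical frameworks supply learning algorithms for automata whose side-effects are given by a monad, but they do not say which side-effects can be learned efficiently.
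We answer this question for every monad on sets, with outputs in finite algebras.
Exactly one of two cases occurs.
In the first, the operations of every finite algebra become polynomials of bounded degree under suitable encodings in abelian groups, and a variant of \LStar{} runs in time polynomial in the number of states before determinisation.
In the second, some finite algebra admits no polynomial-time learner, whatever hypotheses it uses, provided pseudorandom functions exist in $\mathsf{NC}^1$.
The proof rests on an unconditional structure theorem for finite algebras.
For algebras having a binary operation with a unit, the boundary is supernilpotence, and the classification extends to tree automata modulo any finite set of equations.
\end{abstract}

\section{Introduction}

Active automata learning builds a model of a black-box system by asking questions about it, and has become a standard tool in verification~\cite{Vaandrager}.
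Its foundation is Angluin's algorithm \LStar{}, which identifies a deterministic automaton in polynomial time from membership and equivalence queries~\cite{Angluin}.
Deterministic models can be very large, so one would like the same guarantee for more compact ones.
Sometimes this is possible: weighted automata over a field are learnable in time polynomial in their dimension~\cite{BV,BBBKV}.
Sometimes it is not: an efficient learner for nondeterministic automata would break standard cryptography~\cite{AK}.

Weights and nondeterminism are both \emph{side-effects}, described by monads.
Within the Categorical Automata Learning Framework~\cite{CALF}, Van Heerdt, Sammartino and Silva gave a learning algorithm for every monad that preserves finite sets~\cite{HSS}.
Van Heerdt, Kapp\'e, Rot, Sammartino and Silva developed an abstract algorithm for generalised tree automata, and asked for extensions to side-effects and to general equations~\cite{HKRSS}.
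These algorithms measure progress inside a deterministic automaton, which may be exponentially larger than the compact model, or worse.
Three questions therefore remain:
\begin{enumerate}
\item Which side-effects can be learned in time polynomial in the size of the compact model?
\item Does one algorithm cover all of them?
\item Does efficiency survive the passage to trees and to equations?
\end{enumerate}
For finite output algebras we settle the first two questions, under a standard cryptographic assumption and with no restriction on the monad.
We answer the third for a class that includes the usual examples.
After preliminaries (Section~\ref{sec:prelim}) and the statement of the dichotomy (Section~\ref{sec:dichotomy}), the paper gives:
\begin{enumerate}
\item A polynomial-time learner for algebras of \emph{bounded degree} (Section~\ref{sec:alg}). It keeps one observation table and reads it in several abelian groups at once.
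\item A lower bound, valid for arbitrary hypotheses, for algebras with \emph{cheap gates} (Section~\ref{sec:hard}). Gates arise from conjunctions, as in nondeterministic automata, but also from counting modulo two different primes.
\item A structure theorem showing that these two cases exhaust all monads (Section~\ref{sec:structure}). This is the main technical contribution.
\item A classification of individual algebras that have a binary operation with a unit, for words and for trees modulo equations (Section~\ref{sec:trees}).
\end{enumerate}
The proofs draw on circuit complexity and on the structure theory of finite algebras.
Section~\ref{sec:related} explains what is taken from each and compares our results with earlier ones.
Section~\ref{sec:future} lists what is left open.

\section{Preliminaries}\label{sec:prelim}

Let $T$ be a monad on $\Set$ with unit $\eta$.
For a $T$-algebra $O$ and a map $f\colon X\to O$, write $f^\sharp\colon TX\to O$ for the homomorphic extension.
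If $X$ is finite, each $t\in TX$ induces an \emph{operation} $t^O\colon O^X\to O$, given by $f\mapsto f^\sharp(t)$; we often drop the superscript.
A \emph{polynomial} of $O$ is an operation with some arguments fixed.
A \emph{congruence} of a finite algebra is an equivalence relation preserved by all operations, or equivalently by all unary polynomials.
Finite $T$-algebras are closed under finite products, subsets closed under the operations, and quotients by congruences.
This holds even if $T$ is not finitary, since all carriers and relations involved are finite.
We use Mal'cev's description of the congruence generated by pairs $(u_j,v_j)$: two elements are related iff they are joined by a path of edges $\{f(u_j),f(v_j)\}$ with $f$ a unary polynomial.

A \emph{$c$-junta} is a function that depends on at most $c$ of its arguments.
We identify $x\in\{0,1\}^k$ with a subset of $[k]=\{1,\dots,k\}$ and write $|x|$ for its size.
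A function of $x$ is \emph{symmetric} if it depends only on $|x|$.
For a statement $\varphi$, its truth value is $[\varphi]\in\{0,1\}$.

\subsection{Automata with side-effects}

The following are the succinct automata of~\cite{HSS}.

\begin{definition}[Automaton]
A \emph{$T$-automaton} over a finite alphabet $A$, with outputs in a $T$-algebra $O$, consists of a finite set $X$ of states, an initial element $i\in TX$, transitions $\delta_a\colon X\to TX$ for $a\in A$, and an output map $o\colon X\to O$.
Put $t_\eword=i$ and $t_{ua}=\delta_a^\sharp(t_u)$.
The \emph{language} $\lang\colon A^*\to O$ of the automaton is $\lang(u)=o^\sharp(t_u)$.
\end{definition}
Let $\lang_x$ be the language obtained with initial element $\eta(x)$. The monad laws give
\begin{equation}\label{eq:residual}
\lang(uw)=t_u^O\big((\lang_x(w))_{x\in X}\big).
\end{equation}

\begin{example}
The powerset monad with the semilattice $O=\{0,1\}$ gives nondeterministic automata.
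Free Boolean algebras give alternating automata, and free semimodules over a semiring give weighted automata.
For the list monad, $O$ is a monoid, and a transition replaces each state by a word of states.
\end{example}

\subsection{The learning model}

Fix $T$ and a finite $T$-algebra $O$.
The target $\lang$ is the language of an unknown $T$-automaton with $n$ states.
A \emph{membership query} returns $\lang(w)$ for a chosen word $w$.
An \emph{equivalence query} submits a hypothesis $\hyp\colon A^*\to O$ and returns a word on which $\hyp$ and $\lang$ differ, if there is one.
Hypotheses may come from any representation in which $\hyp(w)$ can be computed in time polynomial in the sizes of $\hyp$ and $w$.
They need not be $T$-automata.

\begin{definition}[Learnability]
The algebra $O$ is \emph{learnable} if some randomised learner, for every target and teacher, finds a correct hypothesis with probability at least $1/2$, and at every moment has used time polynomial in $n$, $|A|$, and the length $m$ of the longest counterexample received so far.
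The monad $T$ is \emph{learnable} if each of its finite algebras is.
\end{definition}
Our learners are deterministic and are not told $n$.
Our lower bounds use the following hypothesis.

\medskip\noindent\textbf{Assumption PRF.}
\emph{There is a family of functions $F_\kappa\colon\{0,1\}^\lambda\to\{0,1\}$, each computed by a fan-in-two circuit of depth $O(\log\lambda)$, such that no probabilistic polynomial-time oracle algorithm distinguishes $F_\kappa$, for a random key $\kappa$, from a uniformly random function with non-negligible advantage.}
\medskip

\noindent
It follows from the decisional Diffie--Hellman assumption, and also from the hardness of factoring Blum integers~\cite{NR}.
Some assumption is needed: if $\mathsf{P}=\mathsf{PSPACE}$, then a majority vote over all consistent automata learns nondeterministic automata in polynomial time.

\section{Codes and gates}\label{sec:dichotomy}

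We now describe the two sides of the dichotomy.
The first says that each operation is a polynomial of low degree, once its value is written in a suitable group.

\begin{definition}[Bounded degree]
Let $\Gamma$ be a finite abelian group.
A function $O^n\to\Gamma$ has \emph{degree at most $D$} if it is a sum of $D$-juntas.
A \emph{code} is an injection $\chi\colon O\to\Gamma_\chi$ into a finite abelian group.
The algebra $O$ has \emph{bounded degree} if there are a number $D$ and a finite set $\codes$ of codes such that, for every operation $t$ of any arity, $\chi\circ t$ has degree at most $D$ for some $\chi\in\codes$.
\end{definition}

\begin{example}\label{ex:easy}
A finite module has degree $1$, with the identity as its code.
For exception and writer monads, and for reader and state monads over a finite set, every operation depends on boundedly many arguments. Any code will then do.
\end{example}

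The second side says that the algebra can hide a bit behind $k$ conditions, although each argument of the operation sees only a small fraction of them.

\begin{definition}[Gates]
Let $J^k_c(O)$ be the algebra of functions $\{0,1\}^k\to O$ of the form $t(g_1,\dots,g_n)$, where $t$ is an operation and the $g_\nu\colon\{0,1\}^k\to O$ are $c$-juntas.
For $c\ge1$, a \emph{$(k,c)$-gate} is a function $h\in J^{k+1}_c(O)$ such that, for $x\in\{0,1\}^k$,
\[
h(x,0)\neq h(x,1)\iff x=0 .
\]
The algebra $O$ has \emph{cheap gates} if it has $(k,c)$-gates with $k/c$ arbitrarily large.
\end{definition}

\begin{lemma}\label{lem:exclusive}
An algebra of bounded degree does not have cheap gates.
\end{lemma}

\begin{theorem}[Dichotomy]\label{thm:main}
For every monad $T$ on $\Set$, exactly one of the following holds.
\begin{enumerate}
\item[(A)] Every finite $T$-algebra has bounded degree.
\item[(B)] Some finite $T$-algebra has cheap gates.
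\end{enumerate}
In case (A), $T$ is learnable. In case (B), under Assumption PRF, it is not.
\end{theorem}

The semilattice $\{0,1\}$ has the $(k,1)$-gates $x_1\vee\dots\vee x_k\vee z$.
A less obvious source of gates is the following construction of Barrington, Beigel and Rudich.

\begin{lemma}[Two primes~\cite{BBR}]\label{lem:bbr}
Fix powers $\pi,\pi'>1$ of two distinct primes.
For each $k$ there are polynomials $P,Q$ in $k$ variables, with nonnegative integer coefficients and degree $O(\sqrt{k})$, such that on $\{0,1\}^k$ the residues $P\bmod\pi$ and $Q\bmod\pi'$ lie in $\{0,1\}$, and both equal $1$ exactly at $x=0$.
\end{lemma}

\begin{example}[Divisibility tests]\label{ex:tests}
On $O=\Z/6\times\{0,1\}$ define
\[
(x,u)+(y,v)=(x+y,0),\qquad \tau_r(x,u)=(0,[r\mid x])\quad\text{for }r\in\{2,3,6\}.
\]
Let $T_{2,3}$ and $T_6$ be the monads of the varieties generated by $(O,+,\tau_2,\tau_3)$ and by $(O,+,\tau_6)$.
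In both, each term equals a variable, a linear form, or a test applied to a linear form.
In any finite algebra, the linear forms take their values in an abelian group $N$.

The monad $T_{2,3}$ is in case~(A).
Linear forms have degree $1$ under a code extending an embedding of $N$.
For $p=2,3$, the test $\tau_p$ factors through the $\F_p$-vector space $N/pN$, so it has bounded degree under any code into an $\F_p$-vector space.
No single code works for $O$, because the difference between the codes of the two truth values would need to have order both a power of $2$ and a power of $3$.

The monad $T_6$ is in case~(B).
With $\pi=2$ and $\pi'=3$ in Lemma~\ref{lem:bbr}, the function $\tau_6(3zP(x)+4Q(x)+5,\,0)$ is a $(k,O(\sqrt k))$-gate.
\end{example}

\section{Learning with several codes}\label{sec:alg}

Let $O$ have bounded degree, witnessed by $D$ and $\codes$.
As in \LStar{}, the learner keeps finite sets $S,E\subseteq A^*$ and knows $\lang(uw)$ for $u\in S\cup SA$ and $w\in E$.
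Each code turns a row of this table into a group element:
\[
\row_\chi(u)=\big(\chi(\lang(uw))\big)_{w\in E}\in\Gamma_\chi^E .
\]
By~\eqref{eq:residual}, each row has low degree under some code.
The learner does not know which, and the right code may change as a word is read.
We deal with this by letting every transition choose its own code.

\begin{definition}[Closedness and hypothesis]
A word $u$ is \emph{spanned} if, for some $\chi\in\codes$, $\row_\chi(u)$ lies in the subgroup generated by $\{\row_\chi(s)\mid s\in S\}$.
The table is \emph{closed} if all words of $SA$ are spanned.
In that case choose, for each $s\in S$ and $a\in A$, a code $\chi$ and integers $0\le c_{s'}<|\Gamma_\chi|$ with $\row_\chi(sa)=\sum_{s'\in S}c_{s'}\row_\chi(s')$, and define
\[
\hyp_s(\eword)=\lang(s),\qquad
\hyp_s(aw)=\chi^{-1}\Big(\sum_{s'\in S}c_{s'}\,\chi(\hyp_{s'}(w))\Big).
\]
Here $\chi^{-1}$ is a fixed left inverse of $\chi$. The \emph{hypothesis} is $\hyp_\eword$.
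\end{definition}
The hypothesis reads a word from right to left and stores one element of $O$ for each $s\in S$.
Transitions that use different groups communicate only through these elements, so there is no need to translate linear combinations from one group to another.

\begin{algorithm}[t]
\caption{\LStar{} with several codes}\label{alg:main}
\begin{algorithmic}[1]
\State $S\gets\{\eword\}$, $E\gets\{\eword\}$
\Loop
  \While{some $u\in SA$ is not spanned}
    \State $S\gets S\cup\{u\}$
  \EndWhile
  \State build the functions $\hyp_s$ and submit $\hyp_\eword$
  \If{there is no counterexample} \Return $\hyp_\eword$
  \EndIf
  \State find the shortest suffix $v$ of the counterexample such that
  \Statex \hspace{4em} $\hyp_s(v)\neq\lang(sv)$ for some $s\in S$
  \State write $v=aw$ with $a\in A$, and set $E\gets E\cup\{w\}$
\EndLoop
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Polynomial learning]\label{thm:easy}
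If $O$ has bounded degree, Algorithm~\ref{alg:main} learns every $n$-state $T$-automaton with outputs in $O$ in polynomial time.
It asks $O(|A|n^D)$ equivalence queries and $O(|A|n^{2D}(|A|+m))$ membership queries.
\end{theorem}

\section{Gates prevent learning}\label{sec:hard}

A small deterministic automaton can evaluate a pseudorandom function if its input is repeated many times.
This alone does not defeat a learner, who can ask about words in which the copies disagree.
As in~\cite{AK}, further automata check that the copies agree.
We use $k$ of them, each responsible for $\log\lambda$ input bits, and a gate reveals the pseudorandom bit only if all checks succeed.
This hides $\lambda^k$ pseudorandom bits in an automaton with $\lambda^{O(c)}$ states.
A large enough constant ratio $k/c$ then defeats any given polynomial bound.

\begin{theorem}[Hardness]\label{thm:hard}
Under Assumption PRF, a finite algebra with cheap gates is not learnable, even over a binary alphabet.
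\end{theorem}
The automata in the proof have deterministic transitions and use one fixed operation, in the initial element.
So Theorem~\ref{thm:main} is unchanged if targets are measured by description length instead of by states.

\begin{example}
With the gate of Example~\ref{ex:tests}, the hard languages are zero sets of weighted automata over $\Z/6$.
These automata are therefore learnable when the teacher reports their values, and not learnable when it reports only whether the value is zero.
\end{example}

\section{The structure theorem}\label{sec:structure}

It remains to show that the failure of (A) implies (B).
Throughout this section $O$ is a finite algebra with at least two elements, and $J^k=J^k_1(O)$.

\begin{theorem}[Structure]\label{thm:structure}
If $O$ does not have bounded degree, then some quotient of a subalgebra of a finite power of $O$ has cheap gates.
\end{theorem}
Theorem~\ref{thm:main} follows from this, Lemma~\ref{lem:exclusive}, and Theorems~\ref{thm:easy} and~\ref{thm:hard}.

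\subsection{From operations to periodic sequences}

\begin{definition}[Conjunctive algebras]
A \emph{conjunction} is a function on $\{0,1\}^k$ that is constant on the nonzero vertices and has a different value at $0$.
The algebra $O$ is \emph{conjunctive} if $J^k$ contains a conjunction for every $k\geq1$.
\end{definition}
A conjunction in $J^{k+1}$ is a $(k,1)$-gate, so conjunctive algebras have cheap gates.
All other algebras obey strong restrictions.

\begin{lemma}[Rigidity]\label{lem:rigid}
Suppose $O$ is not conjunctive.
\begin{enumerate}
\item For each $r$ and all sufficiently large $k$, given $f_1,\dots,f_r\in J^k$ there is $x\neq0$ with $f_j(x)=f_j(0)$ for all $j$.
\item There is $d\geq2$ such that no two members of $J^d$ differ at exactly one vertex.
\item There is a multiple $M$ of $6$ such that, if $k\geq M$ and $x\mapsto s(|x|)$ belongs to $J^k$, then $s$ extends to an $M$-periodic sequence $\Z\to O$.
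\end{enumerate}
\end{lemma}
An algebra is \emph{supernilpotent}~\cite{Bulatov,AM} precisely when, for some $k$, it has no $(k,1)$-gate: this is the term condition that defines higher commutators.
By part~2, a finite algebra is supernilpotent iff it is not conjunctive.

Ramsey's theorem finds one subcube on which a given function is symmetric.
Rigidity allows us to tile the whole cube with such subcubes, leaving no remainder.

\begin{lemma}[Symmetric partition]\label{lem:partition}
Suppose $O$ is not conjunctive.
For each $m$ there is $D$ such that, for every $f\in J^D$, the cube $\{0,1\}^D$ can be partitioned into $m$-dimensional subcubes on each of which $f$ is symmetric.
\end{lemma}
Degree is detected by alternating sums over cubes, and these sums add up over a partition.
The degree of an operation is thus governed by the periodic sequences that it can produce.

\begin{definition}[Knots]
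An operation $t$ \emph{displays} a sequence $s\colon\Z\to O$ on $m$ variables if $s(|x|)=t(g_1(x),\dots,g_n(x))$ on $\{0,1\}^m$ for some $1$-juntas $g_\nu$.
A finite set $\Sigma$ of periodic sequences is \emph{realised} if, for each $m$, a single operation displays all its members on $m$ variables.

A \emph{knot} consists of a realised set $\Sigma$, each of whose members has prime-power period, and elements $a\neq b$ with the following property.
For every prime $p$, some path joins $a$ to $b$ using only edges $\{s(0),s(1)\}$ where $s\in\Sigma$ has a period prime to $p$.
\end{definition}

\begin{example}
In Example~\ref{ex:tests}, no finite $T_6$-algebra is conjunctive, because every long sequence in $N$ has a nonempty subsequence with sum zero.
Supernilpotence alone therefore does not ensure learnability.
The operations $\tau_6(x_1+\dots+x_n)$ display both $i\mapsto(0,[2\mid i])$ and $i\mapsto(0,[3\mid i])$, and these form a knot between the two truth values.
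For $T_{2,3}$ each of the two sequences is realised, but they are not realised together.
\end{example}

\begin{proposition}\label{prop:noknot}
If $O$ is not conjunctive and has no knot, it has bounded degree.
\end{proposition}

\subsection{From knots to gates}

Given a knot, we try to build a gate by counting modulo two primes and then taking a quotient that hides all unwanted information.
If the quotient also hides the bit that should be revealed, the counting turns out to come from a group of permutations.
That group is nilpotent, and so it keeps different primes apart, which a knot does not allow.

\begin{definition}[Families]
Let $e$ be an idempotent unary polynomial and $U=e(O)$.
A \emph{family} on $\{0,1\}^k$ assigns to each $x$ a map $f_x\colon U\to U$ of the form
\[
f_x(u)=e\big(t(u,g_1(x),\dots,g_n(x))\big),
\]
with $t$ an operation and $g_\nu\in J^k$.
Let $G$ be the set of maps $f_1$ arising from families on $\{0,1\}$ with $f_0=\id$.
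A sequence $s\colon\Z\to U$ is \emph{internal on $m$ variables} if some family of permutations on $\{0,1\}^m$ satisfies $f_y(s(0))=s(|y|)$ for all $y$.
It is \emph{internal} if this holds for every $m$.
\end{definition}
The set $G$ is known as the twin group of $U$; see~\cite{Kearnes}.

\begin{lemma}[Twins]\label{lem:twins}
Suppose $O$ is not conjunctive.
\begin{enumerate}
\item If one member of a family is a permutation, then all are, and $f_xf_0^{-1}\in G$.
\item $G$ is a nilpotent group. Write $G_p$ for its Sylow $p$-subgroup and $G_{p'}$ for the product of the others.
\item If $s$ is internal and has period a power of the prime $q$, then $s(1)\in G_q\,s(0)$.
\item If $a,b\in U$ and $b\in G_{p'}\,a$ for every prime $p$, then $a=b$.
\end{enumerate}
\end{lemma}

\begin{proposition}\label{prop:knot}
If $O$ has a knot, then some quotient of a subalgebra of a finite power of $O$ has cheap gates.
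\end{proposition}
By Proposition~\ref{prop:noknot}, an algebra that does not have bounded degree is conjunctive or has a knot.
Both cases give cheap gates, which proves Theorem~\ref{thm:structure}.

\section{Unital algebras and tree automata}\label{sec:trees}

For most familiar algebras there is no need to pass to powers and quotients, and one code suffices.

\begin{definition}[Unital and split algebras]
A finite algebra is \emph{unital} if it has a binary polynomial with a two-sided neutral element.
It is \emph{primary} if there are a prime $p$ and a bound $D$ such that $x\mapsto[t(x)=b]\in\F_p$ has degree at most $D$, for every operation $t$ and element $b$.
It is \emph{split} if it embeds in a finite product of primary algebras.
\end{definition}
Monoids, groups, semimodules, rings, finite lattices and algebras with a Mal'cev polynomial are unital.
A split algebra has bounded degree, with the tuple of all indicators as its code.

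\begin{theorem}[Unital algebras]\label{thm:unital}
A finite unital algebra is split iff it is supernilpotent.
Under Assumption PRF, these conditions hold iff it is learnable.
\end{theorem}

\begin{corollary}\label{cor:examples}
Under Assumption PRF, a finite semimodule over any semiring is learnable iff its addition is a group operation.
A finite monoid, as an algebra for the list monad, is learnable iff it is a nilpotent group.
\end{corollary}

We turn to trees over a finite ranked alphabet, with a fixed bound on the ranks.
A \emph{$T$-tree automaton} has a finite state set $X$, a map $\delta_f\colon X^k\to TX$ for each symbol $f$ of rank $k$, and an output map $o\colon X\to O$.
Effects are sequenced from left to right, so $T$ need not be commutative:
\[
\sem{f(s_1,\dots,s_k)}=\mathbf{do}\ x_1\leftarrow\sem{s_1};\ \dots;\ x_k\leftarrow\sem{s_k};\ \delta_f(x_1,\dots,x_k).
\]
The language is $\lang(s)=o^\sharp\sem{s}$.
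A language \emph{respects} an equation $l=l'$ between trees with variables if it agrees on $C[l\sigma]$ and $C[l'\sigma]$, for every one-hole context $C$ and every substitution $\sigma$ of trees for variables.
Equations may be nested and may repeat variables.
Trees in queries and counterexamples are given as directed acyclic graphs (DAGs), and $m$ bounds the size of the counterexamples in this form.

\begin{theorem}[Trees and equations]\label{thm:trees}
If $O$ is split, $T$-tree automata with outputs in $O$ are learnable in polynomial time.
Given a fixed finite set of equations that the target respects, the learner can ensure that all its hypotheses respect them.
\end{theorem}
The learner thus works with a teacher who knows trees only modulo the equations.
The theorem applies to all the algebras of Example~\ref{ex:easy}.
Since words are unary trees, it also shows that, under Assumption PRF, a unital algebra is learnable on trees iff it is learnable on words iff it is supernilpotent.

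\section{Related work}\label{sec:related}

Our starting point is the work on generalised tree automata~\cite{HKRSS}, and our automaton model is that of~\cite{HSS}.
Other abstract learning algorithms are due to Barlocco, Kupke and Rot~\cite{BKR}, Urbat and Schr\"oder~\cite{US}, and Colcombet, Petri\c{s}an and Stabile~\cite{CPS}.
These works identify conditions for correctness and termination, and return canonical models.
They do not classify the efficiently learnable side-effects.
Equations have been exploited in learning deterministic recognisers for pomsets~\cite{pomset} and for trees with rewriting rules~\cite{KO}.

For weighted automata, polynomial learning over fields~\cite{BV,BBBKV} has been extended to trees~\cite{MW}, to the integers~\cite{BCSW}, and to number rings~\cite{AGPS}.
The scope of \LStar{}-style algorithms over other semirings is studied in~\cite{PID,DJ}, and recently by Bertram, Luckhardt and Silva~\cite{BLS}, who give general conditions for termination.
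These results allow infinite outputs but concern semimodule monads only.
With a single code, Algorithm~\ref{alg:main} is essentially the usual learner for weighted automata. Its new feature is the use of several codes.

The repeated input with consistency checks in Theorem~\ref{thm:hard} goes back to Angluin and Kharitonov~\cite{AK}.
We add the observation that any unbounded ratio $k/c$ suffices, which brings the polynomials of~\cite{BBR} into play.
The closest algebraic classification we know is that of Gavald\`a, Tesson and Th\'erien~\cite{GTT}.
They learn single expressions and programs over finite monoids, and find nilpotent groups easy and nonsolvable groups hard, with partial results for solvable groups.
Automata are more expressive than their model, which is why Corollary~\ref{cor:examples} can give a complete answer.

Ramsey arguments against conjunctions were used for nilpotent groups in~\cite{PT,BST}, and for supernilpotent Mal'cev algebras in~\cite{Kompatscher}.
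Finite supernilpotent Mal'cev algebras are known to decompose into factors of prime-power order with operations of bounded degree~\cite{Kearnes,AM,Aichinger}.
The algebraic half of Theorem~\ref{thm:unital} is in essence that result, and we include a short proof only because it follows from our lemmas.
Theorem~\ref{thm:structure} assumes neither a Mal'cev operation nor a finite signature, and Example~\ref{ex:tests} shows that the decomposition fails at this level of generality.
Its proof uses minimal sets from tame congruence theory~\cite{HM} and twin polynomials~\cite{Kearnes}.
We are not aware of earlier versions of Lemma~\ref{lem:partition} or Proposition~\ref{prop:knot}.

\section{Future Work}\label{sec:future}

Theorem~\ref{thm:main} classifies all monads, and Theorem~\ref{thm:unital} classifies all finite unital algebras.
We have not classified every individual algebra.
A supernilpotent algebra with a knot generates a hard algebra, but we do not know whether it must itself be hard.
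It is also open for which learnable monads the hypotheses can be $T$-automata of polynomial size, and whether Theorem~\ref{thm:trees} extends from split algebras to all algebras of bounded degree.

Infinite output algebras inherit hardness from their finite subalgebras.
A full classification for them would have to account for the size of output values as well.

\appendix

\section{Proofs for Section~\ref{sec:dichotomy}}

The \emph{alternating sum} of a group-valued function $f$ on a cube is $\sum_x(-1)^{|x|}f(x)$.
It vanishes if $f$ ignores a variable.

\begin{proof}[of Lemma~\ref{lem:exclusive}]
Let $h=t(g_1,\dots,g_n)$ be a $(k,c)$-gate, and let $\chi\circ t$ have degree at most $D$.
Then $\chi\circ h$ is a sum of $cD$-juntas.
Its alternating sum over $\{0,1\}^{k+1}$ is $\chi(h(0,0))-\chi(h(0,1))\neq0$.
Hence $k+1\leq cD$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:bbr}]
Let $\pi$ and $\pi'$ be powers of $p$ and $q$, and let $p^\alpha$ and $q^\beta$ be the least powers exceeding $\sqrt k$.
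On the cube, $\binom{|x|}{j}$ is the $j$th elementary symmetric polynomial. Put
\[
P_0(x)=\sum_{j<p^\alpha}(-1)^j\binom{|x|}{j}.
\]
Then $P_0(0)=1$, and $P_0(x)=(-1)^{p^\alpha-1}\binom{|x|-1}{p^\alpha-1}$ for $x\neq0$.
By Lucas's theorem, $P_0(x)$ is $1$ modulo $p$ if $p^\alpha$ divides $|x|$, and $0$ otherwise.
The same holds modulo $\pi$ for $P=P_0^{\pi}$, which has degree at most $\pi p\sqrt k$.
Reduce its coefficients modulo $\pi$, and define $Q$ likewise.
Both residues are $1$ iff $p^\alpha q^\beta$ divides $|x|$.
Since $p^\alpha q^\beta>k$, this means $x=0$. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:alg}}

\begin{proof}[of Theorem~\ref{thm:easy}]
\emph{Rows.}
A function $O^n\to\Gamma_\chi$ of degree at most $D$ is a combination, with coefficients in $\Gamma_\chi$, of products of at most $D$ indicators $[x_j=b]$.
There are at most $(n|O|+1)^D$ such products.
Let $W_\chi$ be the group of functions $w\mapsto f((\lang_x(w))_{x\in X})$ on $A^*$, where $f\colon O^X\to\Gamma_\chi$ has degree at most $D$.
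Then $\log_2|W_\chi|\leq(n|O|+1)^D\log_2|\Gamma_\chi|$.

Write $R_\chi(u)$ for the full row $w\mapsto\chi(\lang(uw))$ on $A^*$.
By~\eqref{eq:residual}, each word $u$ has a code $\chi_u\in\codes$ with $R_{\chi_u}(u)\in W_{\chi_u}$.
A word $u$ enters $S$ only if it is not spanned under any code.
In particular, $R_{\chi_u}(u)$ then lies outside the group generated by the $R_{\chi_u}(s)$ for the earlier $s\in S$.
So for each $\chi$, the added words with $\chi_u=\chi$ generate a strictly increasing chain of subgroups of $W_\chi$. Therefore
\[
|S|\leq N:=1+\sum_{\chi\in\codes}\log_2|W_\chi|=O(n^D).
\]

\emph{Columns.}
Let $V_\chi\subseteq\Gamma_\chi^E$ be generated by the $\row_\chi(u)$ with $u\in S\cup SA$.
The quantity $\Phi=\sum_\chi\log_2|V_\chi|$ never decreases, and it is at most $N(|A|+1)\sum_\chi\log_2|\Gamma_\chi|$.

Consider a counterexample.
The suffix $v$ in the algorithm exists, because the whole word qualifies with $s=\eword$.
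It is nonempty, because $\hyp_s(\eword)=\lang(s)$.
Write $v=aw$, take $s$ with $\hyp_s(aw)\neq\lang(saw)$, and let $\chi$ and $c_{s'}$ be the data chosen for $(s,a)$.
By minimality, $\hyp_{s'}(w)=\lang(s'w)$ for all $s'\in S$.
It follows that $R_\chi(sa)-\sum_{s'}c_{s'}R_\chi(s')$ is nonzero at $w$, although it vanishes on $E$.
After $w$ is added, the restriction from the new $V_\chi$ onto the old one has a nontrivial kernel.
So $\Phi$ grows by at least $1$, and there are $O(|A|n^D)$ counterexamples.

\emph{Cost.}
The table has $O(|A|^2n^{2D})$ entries, and each counterexample needs $O(Nm)$ further queries.
Words in $S$ have length less than $N$, as $S$ is prefix-closed, and words in $E$ have length at most $m$.
Testing whether a word is spanned, and finding the coefficients, amounts to solving linear equations modulo fixed integers. This takes polynomial time. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:hard}}

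\begin{proof}[of Theorem~\ref{thm:hard}]
Suppose a learner over $\{0,1\}$ runs in time $(n+m+2)^e$.
By Barrington's theorem~\cite{Barrington}, there is an integer $b_0$ such that each $F_\kappa$ is computed by a branching program of width $5$ with $R=\lambda^{b_0}$ instructions, each reading one input bit.
Put $b=b_0+3$, and fix a $(k,c)$-gate $h=t(g_1,\dots,g_N)$ with $k>bce$.
From now on only $\lambda$ varies, and we take it large.

\emph{The target.}
Let $\ell=k\lceil\log_2\lambda\rceil\leq\lambda$, and divide $\ell$-bit strings into $k$ equal blocks.
Call a word \emph{legal} if it is $y^R$ for some $y\in\{0,1\}^\ell$.
For $j\in[k]$, let $x_j(w)=0$ if $w$ consists of $R$ strings of length $\ell$ that agree in their $j$th block, and let $x_j(w)=1$ otherwise.
Then $x(w)=0$ iff $w$ is legal.
For $\varphi\colon\{0,1\}^\ell\to\{0,1\}$ define
\[
\lang_\varphi(w)=\begin{cases}h(0,\varphi(y))&\text{if }w=y^R\text{ is legal},\\ h(x(w),0)&\text{otherwise.}\end{cases}
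\]

Suppose $\varphi(y)=F_\kappa(y0^{\lambda-\ell})$.
A deterministic automaton computes $x_j$ by storing its position, one block, and an error flag.
Another one executes the $r$th instruction of the branching program while reading the $r$th string, and so computes a bit $z(w)$ with $z(y^R)=\varphi(y)$.
Each has at most $\lambda^b$ states.
Since $h$ is a gate, $\lang_\varphi(w)=h(x(w),z(w))$ for \emph{every} word $w$.

Each function $w\mapsto g_\nu(x(w),z(w))$ is computed by a product of at most $c$ of these automata, with outputs in $O$.
Take the disjoint union of the $N$ products, compose its transitions with $\eta$, and let the initial element be $t$ applied to the $N$ initial states.
This is a $T$-automaton for $\lang_\varphi$ with at most $N\lambda^{bc}$ states.

\emph{The distinguisher.}
Given an oracle on $\{0,1\}^\lambda$, let $\varphi$ be its restriction to the strings $y0^{\lambda-\ell}$.
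Read the whole table of $\varphi$, which has $2^\ell\leq(2\lambda)^k$ entries.
Simulate the learner for
\[
K=(N\lambda^{bc}+\lambda^b+2)^e=O(\lambda^{bce})
\]
steps, and answer membership queries by $\lang_\varphi$.
Evaluate each hypothesis, including a final one, on all legal words.
If it agrees with $\lang_\varphi$ on all of them, accept. Otherwise return the first legal counterexample.
Reject if the simulation ends without acceptance.
Since $k$ is constant, all this takes polynomial time.

Suppose the oracle is $F_\kappa$.
Until acceptance, the simulation is a valid teacher for $\lang_\varphi$ whose counterexamples have length $R\ell\leq\lambda^b$.
So the learner cannot exceed $K$ steps before acceptance, and the distinguisher accepts with probability at least $1/2$.

Suppose instead that the oracle is random, and fix the learner's coins.
Each hypothesis is determined by the preceding answers.
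There are at most $K$ of these, each an element of $O$ or a legal word.
So over all $\varphi$, at most $(|O|+2^\ell+1)^K=2^{O(K\ell)}$ hypotheses can occur.
Each causes acceptance for at most one $\varphi$, because $h(0,0)\neq h(0,1)$.
There are at least $2^{\lambda^k}$ functions $\varphi$, and $K\ell=o(\lambda^k)$.
The acceptance probability therefore tends to $0$.
This contradicts Assumption PRF. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:structure}}

A \emph{minor} of a function on a cube is obtained by replacing each variable with a constant, a variable, or a negated variable.
The sets $J^k$ contain the constants, and are jointly closed under minors and under polynomials.
We use two classical results~\cite{GRS}.
For any $k$ and any finite set of colours, the following hold for all sufficiently large $n$ and every colouring of the subsets of $[n]$.
\begin{description}
\item[Ramsey's theorem.] There is a $k$-element set on whose subsets the colour depends only on the size.
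\item[The finite unions theorem.] There are $k$ disjoint nonempty sets all of whose nonempty unions have the same colour.
\end{description}

\begin{proof}[of Lemma~\ref{lem:rigid}]
(1) Choose $k_0$ such that $J^{k_0}$ contains no conjunction.
Colour $x\subseteq[k]$ by $(f_1(x),\dots,f_r(x))$, and take $k_0$ disjoint sets as in the finite unions theorem.
Suppose their common colour differs from that of $0$ in coordinate $j$.
Then the restriction of $f_j$ to their unions is a minor that is a conjunction, which is impossible.

(2) Take $d\geq2$ large enough for (1) with $r=2$.
Let $f,g\in J^d$ agree outside one vertex. By negating variables we may assume that it is $0$.
For the $x$ given by (1), $f(0)=f(x)=g(x)=g(0)$.

(3) Put $M=(|O|^d+d)!$ and $W_i=(s(i),\dots,s(i+d-1))$.
For $0\le i\leq k-d$, the function $x\mapsto s(i+|x|)$ belongs to $J^d$.
Applying (2) at the top and at the bottom vertex shows that $W_i=W_j$ iff $W_{i+1}=W_{j+1}$, for $i,j\leq k-d$.
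Two of $W_0,\dots,W_{|O|^d}$ are equal, so $W_0=W_\pi$ for some $1\leq\pi\leq|O|^d$.
It follows that $s$ has period $\pi$ on $\{0,\dots,k\}$, and $\pi$ divides $M$. \qed
\end{proof}

We keep $d$ and $M$ from now on, and write $M_p$ for the largest power of the prime $p$ dividing $M$.

\begin{proof}[of Lemma~\ref{lem:partition}]
Put $m_d=m$.
For $j=d,\dots,1$, choose $m_{j-1}$ large enough for Ramsey's theorem to give an $m_j$-element set with $|O|^{2^d}$ colours.
Let $D=m_0$.

Given $x\subseteq[D]$, we define sets $[D]=R_0\supseteq R_1\supseteq\dots\supseteq R_d$ and $y_j=x\cap(R_{j-1}\setminus R_j)$.
Write $y_I=\bigcup_{i\in I}y_i$.
At stage $j$, let $R_j$ be the lexicographically first $m_j$-element subset of $R_{j-1}$ such that
\begin{equation}\label{eq:homog}
\text{for each }I\subseteq[j-1],\ f(y_I\cup Z)\text{ depends only on }|Z|\text{ for }Z\subseteq R_j.
\end{equation}
Ramsey's theorem provides such a set.
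The procedure inspects $x$ only outside $R_d$, so every vertex of the subcube $\{y_{[d]}\cup Z\mid Z\subseteq R_d\}$ produces the same sets.
These subcubes therefore partition the cube.

Fix one of them, and take $Z,Z'\subseteq R_d$ of equal size.
The functions $I\mapsto f(y_I\cup Z)$ and $I\mapsto f(y_I\cup Z')$ are minors of $f$, so they belong to $J^d$.
If $I\neq[d]$, pick $j\notin I$.
The sets $y_{I\setminus[j]}\cup Z$ and $y_{I\setminus[j]}\cup Z'$ lie in $R_j$ and have equal size.
By~\eqref{eq:homog} for $I\cap[j-1]$, the two functions agree at $I$.
By Lemma~\ref{lem:rigid}(2) they also agree at $I=[d]$, which is the required symmetry. \qed
\end{proof}

Let $\Sigma$ be a set of $M$-periodic sequences.
For each prime $p\mid M$, let $\theta_p^\Sigma$ be the equivalence relation on $O$ generated by the pairs $(s(i),s(i+M_p))$ with $s\in\Sigma$ and $i\in\Z$.
Let $\chi_p^\Sigma\colon O\to\F_p^{O/\theta_p^\Sigma}$ send each element to the unit vector of its class.
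Let $\Sigma^\circ$ consist of the sequences
\[
i\mapsto s(u+iM/M_q)\qquad(s\in\Sigma,\ 0\leq u<M,\ q\mid M\text{ prime}).
\]
The displayed sequence has period $M_q$.
Finally, let $\Sigma_m(t)$ be the set of $M$-periodic sequences that $t$ displays on $m$ variables.

\begin{lemma}\label{lem:codes}
Suppose $O$ is not conjunctive. There are $m$ and $D$ such that the following hold for all operations $t$, all sets $\Sigma$ of $M$-periodic sequences, and all primes $p\mid M$.
\begin{enumerate}
\item $\Sigma_m(t)$ is realised.
\item If $\Sigma\supseteq\Sigma_m(t)$, then $\chi^\Sigma_p\circ t$ has degree at most $D$.
\item If $\Sigma$ is realised, so is $\Sigma^\circ$.
\item Any two $\theta_p^\Sigma$-related elements are joined by a path of edges $\{s(0),s(1)\}$, where $s\in\Sigma^\circ$ has a period prime to $p$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A sequence displayed on $m$ variables is displayed on any smaller number, and there are finitely many sets of $M$-periodic sequences.
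So we can choose $m\geq M$ such that no unrealised set is displayed by a single operation on $m$ variables.

(2) Take $D$ from Lemma~\ref{lem:partition}, and write $\chi=\chi_p^\Sigma$.
Let $f=t(g_1,\dots,g_n)$, where the $g_\nu$ are $1$-juntas on $\{0,1\}^D$.
On each subcube of the partition, $f$ has the form $s(|x|)$, and $s\in\Sigma_m(t)$ by Lemma~\ref{lem:rigid}(3).
The contribution of this subcube to the alternating sum of $\chi\circ f$ is
\[
\pm\sum_{i=0}^m(-1)^i\binom mi\chi(s(i))=\pm\big((1-\mathsf{S})^m(\chi\circ s)\big)(0),
\]
where $\mathsf{S}$ is the shift of sequences.
In characteristic $p$ we have $(1-\mathsf{S})^{M_p}=1-\mathsf{S}^{M_p}$, and this operator annihilates $\chi\circ s$.
As $m\geq M_p$, the contribution is zero.
So the alternating sum of $\chi\circ f$ vanishes.

Fix $o\in O$. For $x\in O^n$ and $R\subseteq[n]$, let $x^R$ agree with $x$ on $R$ and equal $o$ elsewhere.
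M\"obius inversion gives
\[
\chi(t(x))=\sum_{I\subseteq[n]}\varphi_I(x),\qquad \varphi_I(x)=\sum_{R\subseteq I}(-1)^{|I\setminus R|}\chi(t(x^R)).
\]
Each $\varphi_I$ depends only on the arguments in $I$.
If $|I|\geq D$, then $\varphi_I(x)$ splits into alternating sums over $D$-dimensional cubes of the kind just considered, so it is zero.

(3) The function $x\mapsto s(u+v|x|)$, for $u,v\geq0$, is a minor of $y\mapsto s(|y|)$ on sufficiently many variables.

(4) The numbers $M/M_q$, for primes $q\mid M$ other than $p$, have greatest common divisor $M_p$.
So one can pass from $i$ to $i+M_p$ in steps $\pm M/M_q$ with $q\ne p$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:noknot}]
For a realised set $\Sigma$ of $M$-periodic sequences, put $\chi^\Sigma=(\chi_p^\Sigma)_{p\mid M}$.
Suppose $\chi^\Sigma(a)=\chi^\Sigma(b)$ with $a\neq b$.
Then $\Sigma^\circ$, $a$ and $b$ form a knot, by parts 3 and 4 of Lemma~\ref{lem:codes}; for a prime not dividing $M$, any of the paths will do.
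Hence each $\chi^\Sigma$ is a code.
There are finitely many of them.
By parts 1 and 2, for every $t$ the code with $\Sigma=\Sigma_m(t)$ gives degree at most $D$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:twins}]
Families are closed under minors and pointwise composition.
For each family and each $u\in U$, the function $x\mapsto f_x(u)$ belongs to $J^k$.
Inverses of permutations of $U$ are powers, so families of permutations are closed under inversion.

(1) Any two members $f,g$ of a family form a family on $\{0,1\}$.
Suppose $f$ is a permutation and $g$ is not.
Choose $N\ge1$ such that $\phi_0=f^N$ is the identity and $\phi_1=g^N$ is idempotent.
Take $u$ with $\phi_1(u)\neq u$.
Then $x\mapsto\phi_{x_1}\cdots\phi_{x_k}(u)$ is a conjunction in $J^k$ for every $k$, a contradiction.
The second claim holds because $x\mapsto f_xf_0^{-1}$ is a family with value $\id$ at $0$.

(2) The set $G$ is closed under composition and consists of permutations by (1), so it is a group.
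For $\gamma_1,\dots,\gamma_d\in G$, the iterated commutator $[\dots[\gamma_1^{x_1},\gamma_2^{x_2}],\dots,\gamma_d^{x_d}]$ is a family.
It is the identity whenever some $x_j=0$.
By Lemma~\ref{lem:rigid}(2) it is also the identity at the remaining vertex.
So $G$ is nilpotent, and is the direct product of its Sylow subgroups.

(3) By (1), we may take the families witnessing that $s$ is internal to have values in $G$ and $f_0=\id$.
By Ramsey's theorem we may take them symmetric, and then they are $M$-periodic by Lemma~\ref{lem:rigid}(3).
There are finitely many such sequences.
So a single $M$-periodic $\gamma\colon\Z\to G$ has $\gamma_0=\id$, satisfies $\gamma_i(s(0))=s(i)$ for all $i\geq0$, and gives a family $y\mapsto\gamma_{|y|}$ on every cube.
In particular, $s$ has period $M_q$.
Choose $v>0$ with $v\equiv1\pmod{M_q}$ and $v\equiv0\pmod{M/M_q}$.
Replacing $\gamma_i$ by $\gamma_{vi}$ preserves the properties above and gives $\gamma$ period $M_q$.

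It suffices to show that $\gamma_1\in G_q$.
Otherwise, for some prime $r\neq q$, the projections $\delta_i$ of the $\gamma_i$ to $G_r$ generate a nontrivial $r$-group $H$.
The projection is a power map, so $y\mapsto\delta_{|y|}$ is again a family on every cube.
Take a surjective homomorphism $\psi\colon H\to\Z/r$ and $j\geq0$ with $\psi(\delta_j)\neq0$.
On $\{0,1\}^k$ consider the family
\[
F_x=\prod_{w\in\{0,\dots,M_q-1\}^k}\delta_{j+w\cdot x}\;\delta_{w\cdot x}^{-1},
\]
with the factors in any fixed order.
If $x\neq0$, then $w\cdot x$ is equidistributed modulo $M_q$, so $\psi(F_x)=0$.
On the other hand, $\psi(F_0)=M_q^k\,\psi(\delta_j)\neq0$.
Thus $F_x\neq F_0$ for all $x\neq0$.
For large $k$ this contradicts Lemma~\ref{lem:rigid}(1), applied to the $|U|$ functions $x\mapsto F_x(u)$.

(4) Fix $\gamma\in G$ with $\gamma(a)=b$.
For each $p$, take $\gamma'\in G_{p'}$ with $\gamma'(a)=b$.
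The element $\gamma'^{-1}\gamma$ fixes $a$, and so does its $p$-component, which is one of its powers.
This is also the $p$-component of $\gamma$.
So every component of $\gamma$ fixes $a$, and $b=a$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:knot}]
Let $\Sigma,a,b$ be a knot, and suppose that no quotient of a subalgebra of a finite power of $O$ has cheap gates.
In particular, $O$ is not conjunctive.
We will move the knot into a suitable set $U$ and show that all its sequences are internal.

\medskip\noindent\emph{Step 1: choosing $U$.}
Let $\sim$ be the congruence generated by $(a,b)$.
Among the idempotent unary polynomials whose image contains two distinct $\sim$-related elements, choose $e$ with $U=e(O)$ of least size.
The identity is one candidate.
The relation
\[
\{(u,v)\mid ef(u)=ef(v)\text{ for all unary polynomials }f\}
\]
is a congruence that separates the elements of $U$.
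So it does not contain $\sim$, and hence does not contain $(a,b)$.
Choose $f$ with $ef(a)\neq ef(b)$.
Applying $ef$ to $\Sigma$, $a$ and $b$ gives another knot.
Keeping $\sim$ and $U$, we may therefore assume that the knot lies in $U$ and that $a\sim b$.

\medskip\noindent\emph{Step 2: paths contain permutations.}
Let $a'\sim b'$ be distinct elements of $U$, joined by a path of edges $\{g(a'),g(b')\}$, where each $g$ is a unary polynomial with values in $U$.
We claim that one of these $g$ permutes $U$.

If a map $w$ on $U$ separates $a'$ from $b'$, it separates the ends of some edge. So $wg$ separates $a'$ from $b'$ for one of the $g$.
Hence arbitrarily long products of the maps $g|_U$ separate $a'$ from $b'$.
By Ramsey's theorem, a sufficiently long product in a finite semigroup has a nonempty idempotent factor.
Write such a product as $w_1e'w_2$ with $e'$ idempotent.
Then $e'e$ is an idempotent polynomial, and its image $e'(U)$ contains the distinct $\sim$-related elements $e'w_2(a')$ and $e'w_2(b')$.
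By minimality $e'(U)=U$.
So the factors of $e'$ permute $U$, which proves the claim.

\medskip\noindent\emph{Step 3: congruences yield families.}
Let $B=(J^m)^r\times O$, which is a subalgebra of a finite power of $O$.
Let $a',b'$ be as in Step~2, and let $\alpha,\alpha_1,\dots,\alpha_l\in(J^m)^r$ have all their values in $U$.
Suppose that the congruence of $B$ generated by the pairs $((\alpha_j,a'),(\alpha_j,b'))$ relates $(\alpha,a')$ to $(\alpha,b')$.
We claim that for some $j$, each component of $\alpha$ is obtained from the corresponding component of $\alpha_j$ by applying a family of permutations pointwise.

Take a path from $(\alpha,a')$ to $(\alpha,b')$ with edges $\{F(\alpha_j,a'),F(\alpha_j,b')\}$, where each $F$ is a unary polynomial of $B$.
Applying $e$ in every coordinate fixes the endpoints.
So we may assume that each $F$ has the form $e\,t(-,\beta_1,\dots,\beta_n)$ with $\beta_\nu\in B$.
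On elements with values in $U$, such an $F$ acts by a family $f_y$ on each factor $J^m$, and by a polynomial $g$ with values in $U$ on the last factor.

The two ends of an edge agree outside the last factor. Hence, on every edge, $F$ sends $\alpha_j$ to $\alpha$.
The last coordinates form a path as in Step~2, so on some edge $g$ permutes $U$.
For this edge, $g$ and any $f_y$ come from the same operation $t$, and so form a family on $\{0,1\}$.
By Lemma~\ref{lem:twins}(1), every $f_y$ is a permutation. This proves the claim.

\medskip\noindent\emph{Step 4: at most one prime has sequences that are not internal.}
Constant sequences are internal.
Suppose $s,s'\in\Sigma$ are not internal, and that their periods $\pi,\pi'$ are powers of distinct primes.
Fix $m$ so large that neither is internal on $m$ variables.
For $i\geq0$, let $\sigma_i\in J^m$ be the function $y\mapsto s(i|y|)$, which depends only on $i$ modulo $\pi$.
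Define $\sigma'_i$ from $s'$ in the same way.
Let $B=J^m\times J^m\times O$.
For any $k$, take $P,Q$ from Lemma~\ref{lem:bbr} and put
\[
h(x,0)=(\sigma_{P(x)},\sigma'_{Q(x)},a),\qquad h(x,1)=(\sigma_{P(x)},\sigma'_{Q(x)},b).
\]

We check that $h\in J_c^{k+1}(B)$ for $c=\deg P+\deg Q+1=O(\sqrt k)$.
Write $P(x)|y|$ and $Q(x)|y|$ as sums of monomials, with repetitions. Each monomial contains exactly one variable of $y$.
Choose one operation $t$ that displays all of $\Sigma$ on more variables than there are monomials.
Substituting monomials for variables, and $0$ for the remaining ones, gives
\[
s(P(x)|y|)=t\big(g_1(x,y),\dots,g_n(x,y)\big),
\]
where each $g_\nu$ depends on at most one monomial.
Thus $x\mapsto g_\nu(x,-)$ is a $(\deg P)$-junta with values in $J^m$.
The same operation $t$ gives $\sigma'_{Q(x)}$ from $(\deg Q)$-juntas $g'_\nu$.
Moreover, $a$ and $b$ occur in sequences of $\Sigma$, so they are values of $t$. Hence the last coordinate of $h$ is $t(g''_1(z),\dots,g''_n(z))$ for suitable $g''_\nu$.
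Altogether, $h$ is $t^B$ applied to the $c$-juntas $(g_\nu,g'_\nu,g''_\nu)$.

Let $\Theta$ be the congruence of $B$ generated by the pairs
\[
\big((\sigma_i,\sigma'_j,a),(\sigma_i,\sigma'_j,b)\big)\qquad\text{for }(i,j)\in\{(0,0),(0,1),(1,0)\}.
\]
It relates $h(x,0)$ to $h(x,1)$ for all $x\neq0$.
Neither $B$ nor $\Theta$ depends on $k$.
Since $B/\Theta$ does not have cheap gates, $\Theta$ must also relate $(\sigma_1,\sigma'_1,a)$ to $(\sigma_1,\sigma'_1,b)$.
By Step~3, a family of permutations takes $\sigma_0$ to $\sigma_1$, or $\sigma'_0$ to $\sigma'_1$.
This says that $s$ or $s'$ is internal on $m$ variables, a contradiction.

\medskip\noindent\emph{Step 5: the remaining prime.}
By Step~4, there is a prime $p$ such that all members of $\Sigma$ with a period prime to $p$ are internal.
The knot joins $a$ to $b$ through such sequences.
By Lemma~\ref{lem:twins}(3), $b=\gamma(a)$ for some $\gamma\in G_{p'}$.
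As $a\neq b$, some component $\gamma'$ of $\gamma$ moves $a$. Its order $\pi'$ is a power of a prime other than $p$.
Put $b'=\gamma'(a)$.
Then $a\sim b'$, because $\gamma$ preserves $\sim$, $a\sim\gamma(a)$, and $\gamma'$ is a power of $\gamma$.

Let $s\in\Sigma$ have period $\pi>1$, a power of $p$.
Fix any $m$, define $\sigma_i$ as before, and let $B=J^m\times O$.
With $P,Q$ from Lemma~\ref{lem:bbr} for $\pi$ and $\pi'$, put
\[
h(x,z)=\big(\sigma_{P(x)},\ \gamma'^{\,zQ(x)}(a)\big).
\]
We check that $h\in J_c^{k+1}(B)$, again for $c=\deg P+\deg Q+1$.
As in Step~4, $(\sigma_{P(x)},a)$ belongs to this algebra.
Since $\gamma'\in G$, there are an operation $t'$ and tuples $\bar u_0,\bar u_1$ such that $e\,t'(-,\bar u_0)=\id$ and $e\,t'(-,\bar u_1)=\gamma'$ on $U$.
For each monomial $\xi$ of $zQ(x)$ in turn, counted with repetitions, apply $e\,t'$ with parameters $\bar u_0$ in all coordinates of $J^m$ and $\bar u_{\xi(x,z)}$ in the last factor.
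These parameters are $c$-juntas with values in $B$, and the result is $h$.

Let $\Theta$ be generated by the single pair $((\sigma_0,a),(\sigma_0,b'))$.
If $x\neq0$, then $P(x)\equiv0\pmod\pi$ or $Q(x)\equiv0\pmod{\pi'}$.
In both cases $\Theta$ relates $h(x,0)$ to $h(x,1)$.
Since $B/\Theta$ does not have cheap gates, $\Theta$ also relates $h(0,0)=(\sigma_1,a)$ to $h(0,1)=(\sigma_1,b')$.
By Step~3, $s$ is internal on $m$ variables.

\medskip
As $m$ was arbitrary, every member of $\Sigma$ is internal.
The definition of a knot and Lemma~\ref{lem:twins}(3) now give $b\in G_{q'}\,a$ for every prime $q$.
By Lemma~\ref{lem:twins}(4), $a=b$. This is the desired contradiction. \qed
\end{proof}

\section{Proofs for Section~\ref{sec:trees}}

\begin{proof}[of Theorem~\ref{thm:unital}]
A split algebra has bounded degree. So it is learnable by Theorem~\ref{thm:easy}, and it is not conjunctive by Lemma~\ref{lem:exclusive}.
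A conjunctive algebra is not learnable, by Theorem~\ref{thm:hard}.
It remains to show that a unital algebra $O$ that is not conjunctive is split.

Write the binary polynomial as a product, and apply Lemma~\ref{lem:twins} with $U=O$.
Each left or right translation forms a family with the identity, so it is a permutation in $G$.
Let $\{s\}$ be realised, and let $\rho$ be right translation by $s(0)$.
Its inverse is a polynomial.
The family $f_y(u)=\rho^{-1}(s(|y|))\cdot u$ then shows that $s$ is internal.

Let $\Sigma$ be the set of all $M$-periodic $s$ such that $\{s\}$ is realised.
It is closed under unary polynomials, so each $\theta_p^\Sigma$ is a congruence.
By Lemma~\ref{lem:codes}, $\Sigma$ contains $\Sigma^\circ$ and every $\Sigma_m(t)$.
Part~2 of that lemma, with arguments restricted to class representatives, shows that each $O/\theta_p^\Sigma$ is primary.
By part~4 and Lemma~\ref{lem:twins}(3), elements related by every $\theta_p^\Sigma$ lie in a common $G_{p'}$-orbit for every prime $p$.
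They are equal by Lemma~\ref{lem:twins}(4).
So $O$ embeds in $\prod_{p\mid M}O/\theta_p^\Sigma$. \qed
\end{proof}

\begin{proof}[of Corollary~\ref{cor:examples}]
Both kinds of algebra are unital, through a monoid operation.
If the algebra is learnable, the preceding proof embeds this monoid in $G$ by left translations. So the monoid is a nilpotent group.

Conversely, a semimodule whose addition is a group operation has degree $1$.
A finite nilpotent group is a product of $p$-groups $H$, and we code each $H$ in its group algebra $\F_p[H]$.
Expand a product $\prod_j(1+(x_{i_j}-1))$ in this algebra.
The augmentation ideal is nilpotent, so only terms with boundedly many factors $x_{i_j}-1$ survive.
The degree is therefore bounded. \qed
\end{proof}

For the last proof we use the following result of Maru\v{s}i\'c and Worrell~\cite{MW}.
Let $f$ map trees to a fixed finite field, and let its Hankel matrix $(f(C[s]))_{s,C}$ have rank $r$.
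Then $f$ can be learned from membership and equivalence queries, with at most $r$ counterexamples, using weighted tree automata of dimension at most $r$ as hypotheses.
For alphabets of bounded rank, the time is polynomial in $r$, the alphabet size, and the DAG size of the counterexamples.

\begin{proof}[of Theorem~\ref{thm:trees}]
\emph{Rank.}
First let $O$ be primary, with prime $p$ and bound $D$.
For every context $C$ there are a finite set $Y$, an element $t_C\in TY$, and a map $k_C\colon Y\times X\to TX$ such that, for all trees $s$,
\[
\sem{C[s]}=\mathbf{do}\ y\leftarrow t_C;\ x\leftarrow\sem s;\ k_C(y,x).
\]
This follows from the monad laws by induction on $C$: the variable $y$ records the states of the subtrees evaluated before the hole.
With $z_y(x)=o^\sharp(k_C(y,x))$ we obtain
\[
\lang(C[s])=t_C^O\big((\sem s^O(z_y))_{y\in Y}\big).
\]

Expand each function $z\mapsto[\sem s^O(z)=b']$, for $b'\in O$, in products of at most $D$ indicators.
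Collect all coefficients in a vector $c(s)\in\F_p^N$, where $N\leq|O|(n|O|+1)^D$.
For fixed $C$, each $[\sem s^O(z_y)=b']$ is a linear function of $c(s)$.
In turn, $[\lang(C[s])=b]$ is a polynomial of degree at most $D$ in these indicators, and hence in $c(s)$.
So the Hankel matrix of $s\mapsto[\lang(s)=b]$ has rank at most $(N+1)^D=O(n^{D^2})$ over $\F_p$.

\emph{Learning.}
For split $O$, run the learner of~\cite{MW} once for each primary factor and each element of that factor.
Combine their hypotheses with a fixed map that decodes tuples of indicators to elements of $O$.
A counterexample to the combined hypothesis refutes at least one component, and one membership query identifies it.
This gives polynomial time.

\emph{Equations.}
It suffices to make each component $H$ respect the equations before it is used.
Let $H$ have dimension $r$, and let $v(s)\in\F_p^r$ be the vector it computes at $s$.
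Each context $C$ gives a linear form $\phi_C$ with $H(C[s])=\phi_C(v(s))$.
Consider an equation $l=l'$ in which each variable occurs at most $g$ times on each side.
The vectors $\hat v(s)=(1,v(s))^{\otimes g}$ are computed by a weighted tree automaton of dimension $(r+1)^g$.
The difference
\[
H(C[l\sigma])-H(C[l'\sigma])
\]
is multilinear in $\phi_C$ and in the vectors $\hat v(\sigma(y))$, where $y$ ranges over the variables of the equation.
It is therefore enough to test it on spanning sets.

To span the $\hat v(s)$, repeatedly apply alphabet symbols to the trees already found, and keep a new tree only if it increases the span.
This gives at most $(r+1)^g$ trees, each a DAG with at most that many nodes.
To span the $\phi_C$, start from the empty context and repeatedly insert one symbol at the hole, with its other arguments among those trees. Again keep only contexts that increase the span.
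As the equations are fixed, polynomially many tests remain.

A failed test gives two DAGs of polynomial size on which $H$ differs and the target agrees.
One of them is a counterexample for $H$, and a membership query tells which.
We pass it to the learner of that component.
The number of counterexamples is still bounded by the Hankel rank, so the total time remains polynomial. \qed
\end{proof}

\end{document}
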